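\documentclass[12pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\R{\mathbb{R}}
\newcommand\E{\mathcal{E}}
\newcommand\calJ{\mathcal{J}}
\newcommand\calP{\mathcal{P}}
\newcommand\calN{\mathcal{N}}
\newcommand\BX{\overline{X}}
\newcommand\restr{\,\llcorner\,}
\newcommand\eps{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}
\title[Minimizers of a branched transport functional]{Minimizers of a branched transport functional for every thickness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
We determine, for every thickness $T>0$, all the optimal ways to irrigate the Lebesgue measure from a Dirac mass in a two dimensional branched transport model related to type-I superconductors. The case $T\ge 1/4$ was solved by Goldman. Every minimizer is a finite union of self-similar trees, which proves a conjecture of his. The trees carry equal masses except in an explicit range of $T$, where symmetry is broken. We also find all the minimizers connecting the Lebesgue measure to itself.
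\end{abstract}
\maketitle

\section{Introduction}
Let $\mu=\mu_t\otimes dt$ be a measure on $\R\times(a,b)$ whose slices are sums of moving Dirac masses, $\mu_t=\sum_i\phi_i\delta_{X_i(t)}$. We are interested in the energy
\begin{equation}\label{functional}
\E(\mu):=\int_a^b \sharp\{\phi_i\neq0\}+\sum_i\phi_i|\dot X_i|^2\,dt,
\end{equation}
whose rigorous definition is recalled in Section \ref{sec:prelim}. The first term counts the branches and the second one is their kinetic energy. Given two measures $\mu_\pm$ with the same mass, we consider the Dirichlet problem
\begin{equation}\label{dirichlet}
\min\{\E(\mu)\ :\ \mu_a=\mu_-,\ \mu_b=\mu_+\}.
\end{equation}
Our main concern is the irrigation of an interval from a point,
\begin{equation}\label{ET}
E(T):=\min\{\E(\mu)\ :\ \mu_0=\delta_0,\ \mu_T=dx\restr[-1/2,1/2]\}.
\end{equation}
Other masses and other positions of the source reduce to this case by scaling and shearing \cite[Lem.~3.1]{Gol}. Throughout the paper,
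\[
c:=\frac1{2-\sqrt2}=1+\frac1{\sqrt2}.
\]
Goldman \cite{Gol} proved that for $T\ge1/4$ problem \eqref{ET} has a unique minimizer, which is a self-similar tree, and that $E(T)=T+c$. He left open the range $T<1/4$, which contains the physically relevant regime $T\ll1$, and conjectured that in this range every minimizer branches at time zero. Here we solve \eqref{ET} for every $T>0$.

We first describe the building block. Write $|J|$ and $\BX_J$ for the length and the midpoint of an interval $J$. Let $X\in\R$ and let $I$ be an interval with $|I|^{3/2}\le4T$. The \emph{dyadic tree} from $X$ to $I$ starts at $(X,0)$ with one branch assigned to $I$, and then obeys the following rule. A branch assigned to $J$ has mass $|J|$ and moves along a straight line towards $(\BX_J,T)$. At time $T-\frac14|J|^{3/2}$ it splits into two branches, assigned to the two halves of $J$. For $X=0$ and $I=[-1/2,1/2]$ this is the minimizer found in \cite{Gol}.

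Next, let $\Phi=(\phi_1,\dots,\phi_N)$ with $\phi_i>0$, $\sum_i\phi_i=1$ and $\phi_i^{3/2}\le4T$. Cut $[-1/2,1/2]$ into consecutive intervals $I_i$ of length $\phi_i$, and let $\mu^\Phi$ be the sum of the dyadic trees from $0$ to the $I_i$. We write $\Phi_N:=(1/N,\dots,1/N)$. The relevant values of $T$ are
\[
T_1:=\frac14,\qquad T_s:=\frac{\sqrt2-1}{3}\approx0.1381,\qquad T_2:=\frac1{\sqrt{54}}\approx0.1361,
\]
and, for $N\ge3$, the larger root $T_N$ of the polynomial
\begin{equation}\label{QN}
Q_N(T):=T^2-c\left(\frac1{\sqrt N}-\frac1{\sqrt{N+1}}\right)T+\frac1{12}\left(\frac1{N^2}-\frac1{(N+1)^2}\right).
\end{equation}
For instance $T_3\approx0.0836$ and $T_4\approx0.0575$. Our main theorem reads as follows.

\begin{theorem}\label{main}
The numbers $T_N$ are real and decrease strictly to $0$. For every $T>0$, the minimizers of \eqref{ET} are exactly the measures $\mu^\Phi$ with $\Phi$ in the following list.
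\begin{itemize}
\item[(i)] If $T>1/4$, $\Phi=\Phi_1$.
\item[(ii)] If $T_s\le T\le1/4$, $\Phi=\Phi_2$.
\item[(iii)] If $T_2<T<T_s$, $\Phi=(p,1-p)$ or $\Phi=(1-p,p)$, where $p\in(1/3,1/2)$ solves
\[\sqrt p+\sqrt{1-p}=6cT.\]
\item[(iv)] If $N\ge3$ and $T_N<T<T_{N-1}$, $\Phi=\Phi_N$. If $T=T_2$, $\Phi=\Phi_3$.
\item[(v)] If $N\ge3$ and $T=T_N$, $\Phi=\Phi_N$ or $\Phi=\Phi_{N+1}$.
\end{itemize}
Whenever $\Phi_N$ is optimal,
\begin{equation}\label{energyN}
E(T)=NT+\frac c{\sqrt N}+\frac1{12T}\left(1-\frac1{N^2}\right),
\end{equation}
while in case (iii),
\begin{equation}\label{energywindow}
E(T)=\frac1{16T}+\left(2+\frac92c^2\right)T-27c^4T^3.
\end{equation}
\end{theorem}

The range $T\ge1/4$ is the theorem of \cite{Gol}. In case (iii) no minimizer shares the symmetry $x\mapsto-x$ of the data. As $T$ decreases from $T_s$ to $T_2$, the masses move continuously from $(1/2,1/2)$ to $(1/3,2/3)$. At $T=T_2$ the first branching point of the heavier tree reaches the source, and this produces three equal trees. All later transitions are jumps.

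It was observed in \cite{Gol} that the conjecture would follow from the convexity of $E$. It turns out that the conjecture is true and convexity is false.

\begin{corollary}\label{cormain}
For $T\le1/4$, every minimizer of \eqref{ET} branches at time zero. The function $E$ is strictly concave on $(T_2,T_s)$. Finally, let $\tau:=\frac c4+(\frac{c^2}{16}-\frac16)^{1/2}$. As $T\to0$, the number of trees is equivalent to $(\tau/T)^{2/3}$, and
\[
E(T)=\frac1{12T}+\left(\tau^{2/3}+c\,\tau^{-1/3}-\frac{\tau^{-4/3}}{12}+o(1)\right)T^{1/3}.
\]
\end{corollary}

We also find all the minimizers of \eqref{dirichlet} when both $\mu_-$ and $\mu_+$ are the Lebesgue measure on $[-1/2,1/2]$, for every thickness and with no symmetry assumption (Theorem \ref{lebleb}).

The proof of Theorem \ref{main} starts from the tree structure of the minimizers, which we take from \cite{Gol,CGOS}. We expand the position of the particles in a Haar basis adapted to the tree. The energy then decouples over the branching points: splitting a mass into $\phi$ and $\psi$ at time $T-s$ costs
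\begin{equation}\label{introcost}
s+\frac{\phi\psi(\phi+\psi)}{4s}.
\end{equation}
This is an unfolded form of the recursive formula in \cite[Lem.~3.3]{Gol}. We then use a verification argument, as in dynamic programming. The least energy of a union of dyadic trees is shown to satisfy the Bellman inequality for the cost \eqref{introcost} (Lemma \ref{bellman}), and the cases of equality force every minimizer to be of the form $\mu^\Phi$. What remains is a non-convex finite dimensional problem for $\Phi$, which we solve explicitly. The main theorem of \cite{Gol} is not used and, in contrast with its proof, no step is computer assisted.

The functional \eqref{functional} was introduced in \cite{Gol} as a planar version of the model which Conti, Goldman, Otto and Serfaty \cite{CGOS} derived from the Ginzburg-Landau energy of type-I superconductors. It is related to branched transport \cite{BCM,BW}. For branched microstructures, the available results are mostly scaling laws and asymptotic self-similarity, see for instance \cite{KM,Conti}. Later work on this model by De Philippis, Goldman and Ruffini \cite{DGR} and by Cosenza, Goldman and Koser \cite{CGK} concerns penalized boundary conditions and the dimension of the irrigated measure. As in \cite{DGR}, we label each particle by its position on the boundary. To our knowledge, no minimizer of \eqref{ET} was previously known for $T<1/4$.

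In Section \ref{sec:prelim} we recall the known properties of $\E$ and derive \eqref{introcost}. Section \ref{sec:irrig} contains the proof of Theorem \ref{main}. In Section \ref{sec:appli} we treat the irrigation of the Lebesgue measure by itself and mention an open problem. One numerical inequality is checked in Appendix \ref{appendix}.

\medskip
\textbf{Notation.} All the measures $\mu$ have bounded support. Intervals are considered up to their end points. We set $r_+:=\max(r,0)$ and
\[
w(\phi,\psi):=\phi\psi(\phi+\psi)=\tfrac13\left((\phi+\psi)^3-\phi^3-\psi^3\right).
\]
We often use that $c(1-2^{-1/2})=1/2$ and $\sqrt2\,c=1+\sqrt2$. Statements of \cite{Gol} are quoted and numbered as in the arXiv version.

\section{The variational problem and the energy of a tree}\label{sec:prelim}
In this section we recall the setting of \cite{Gol}, and then express the energy of a tree in terms of its branching points.

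\begin{definition}
A nonnegative measure $\mu=\mu_t\otimes dt$ on $\R\times(a,b)$ is admissible if $\mu_t$ is purely atomic for a.e.\ $t$, and if $\partial_t\mu+\partial_xm=0$ in the sense of distributions for some signed measure $m\ll\mu$. Its energy is
\[
\E(\mu):=\int_a^b\sharp\{\operatorname{supp}\mu_t\}\,dt+\min_m\int_{\R\times(a,b)}\left(\frac{dm}{d\mu}\right)^2d\mu,
\]
the minimum being taken over all such $m$.
\end{definition}

If $\E(\mu)<\infty$, the curve $t\mapsto\mu_t$ is H\"older continuous for the Wasserstein distance, so the traces $\mu_a$ and $\mu_b$ exist as weak limits.

We say that $\mu$ is a \emph{finite network} on $[a',b']$ if in this time interval it is carried by finitely many segments $\{(X_i(t),t):a_i\le t\le b_i\}$ which meet only at end points, if each segment has a constant mass $\phi_i>0$, and if mass is conserved at the vertices. The energy in $[a',b']$ is then given by \eqref{functional}, see \cite[Lem.~2.6]{Gol}. The network has \emph{no merging} if no two segments have the same final point. We use the following result, which is contained in \cite[Sec.~2]{Gol} (see Propositions 2.3 and 2.7 and Lemma 2.5 there) and is adapted from \cite[Sec.~5]{CGOS}.

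\begin{proposition}\label{structure}
If $\mu_\pm$ have bounded support and equal mass, the minimum in \eqref{dirichlet} is finite and attained. Every minimizer has the following properties.
\begin{itemize}
\item[(i)] It is a finite network on every $[a',b']\subset(a,b)$, with straight branches between the branching points.
\item[(ii)] It has no loops: two paths $t\mapsto X(t)$ in the network which agree at two times of $(a,b)$ agree in between.
\item[(iii)] If $\mu_-$ is a Dirac mass, it has no merging.
\end{itemize}
\end{proposition}

\begin{definition}
A measure $\mu$ on $\R\times(0,T)$ is a forest irrigating the interval $I$ if it is a finite network with no merging on $[0,T']$ for every $T'<T$, and if $\mu_t\rightharpoonup dx\restr I$ as $t\to T$. It is a tree with root $X$ if in addition $\mu_0=|I|\delta_X$.
\end{definition}

Every minimizer of \eqref{ET} is a tree with root $0$. Indeed, by (iii) its number of atoms is nondecreasing, so that it has only finitely many branching points near $t=0$.

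Let $\mu$ be a forest irrigating $I$. Let $Y(t,\cdot):I\to\R$ be the nondecreasing map which pushes $dx\restr I$ forward to $\mu_t$, and let $\calP_t$ be the partition of $I$ into its level sets. Since branches neither cross nor merge, $\calP_t$ becomes finer as $t$ increases, and $t\mapsto Y(t,x)$ follows the branches. We say that an atom of $\mu_t$ \emph{irrigates} the corresponding interval of $\calP_t$. The boundary condition means that $Y(t,\cdot)$ tends to the identity in $L^2(I)$ as $t\to T$. Hence the mesh of $\calP_t$ tends to zero, and a forest is a disjoint union of trees irrigating the intervals of $\calP_0$.

Now let $\mu$ be a tree. We regard a vertex with $k\ge2$ outgoing segments, possibly the root, as $k-1$ binary splittings which occur at the same time. This gives a family $\calJ$ of intervals containing $I$, in which each $J$ is split at some time $T-s_J$, with $0<s_J\le T$, into a left part $J'\in\calJ$ and a right part $J''\in\calJ$. We have $s_{J'},s_{J''}\le s_J$. For $t<T$, the set
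\[
\calJ_t:=\{J\in\calJ: s_J>T-t\}
\]
is finite, and performing its splittings turns $\{I\}$ into $\calP_t$. We set
\[
w_J:=w(|J'|,|J''|),\qquad h_J:=(\BX_{J'}-\BX_J)\mathbf 1_{J'}+(\BX_{J''}-\BX_J)\mathbf 1_{J''}=-\frac{|J''|}2\mathbf 1_{J'}+\frac{|J'|}2\mathbf 1_{J''}.
\]

\begin{lemma}\label{haar}
If $\mu$ is a tree with root $X$ irrigating $I$, then
\begin{equation}\label{treeenergy}
\E(\mu)\ge T+\frac{|I|}T|X-\BX_I|^2+\sum_{J\in\calJ}\left(s_J+\frac{w_J}{4s_J}\right).
\end{equation}
When the right-hand side is finite, equality holds if and only if
\begin{equation}\label{straight}
Y(t,\cdot)=X+\frac tT(\BX_I-X)+\sum_{J\in\calJ}\left(1-\frac{T-t}{s_J}\right)_+h_J,
\end{equation}
that is, if and only if every branch moves straight towards $(\BX_J,T)$, where $J$ is the interval which it irrigates.
\end{lemma}

\begin{proof}
Since $\sharp\calP_t=1+\sharp\calJ_t$, the first term of $\E(\mu)$ equals $T+\sum_Js_J$. The second one equals $\int_0^T\|\partial_tY\|^2_{L^2(I)}dt$.

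The constant $1$ and the functions $h_J$, $J\in\calJ_t$, form an orthogonal basis of the functions which are constant on the intervals of $\calP_t$. Moreover
\[
\int_Ih_J^2\,dx=\int_Ixh_J\,dx=\frac{w_J}4.
\]
We may therefore write $Y(t,\cdot)=\beta(t)+\sum_Ja_J(t)h_J$, where $\beta(0)=X$ and $a_J=0$ on $[0,T-s_J]$. Since $Y(t,\cdot)$ tends to the identity, $\beta(t)\to\BX_I$ and $a_J(t)\to1$ as $t\to T$. By orthogonality and the Cauchy-Schwarz inequality,
\[
\int_0^T\|\partial_tY\|^2_{L^2(I)}dt=|I|\int_0^T\dot\beta^2dt+\sum_J\frac{w_J}4\int_{T-s_J}^T\dot a_J^2dt\ge\frac{|I|}T|X-\BX_I|^2+\sum_J\frac{w_J}{4s_J}.
\]
Equality holds exactly when $\beta$ is affine and each $a_J$ is affine on $[T-s_J,T]$. This is \eqref{straight}. Finally, given $Y(0,\cdot)=X$, formula \eqref{straight} is equivalent to the differential equation
\[
Y+(T-t)\partial_tY=\BX_I+\sum_{J\in\calJ_t}h_J,
\]
whose right-hand side equals $\BX_K$ on each $K\in\calP_t$.
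\end{proof}

The dyadic trees and the measures $\mu^\Phi$ are trees in the above sense. Indeed, a branch assigned to $J$ and its descendants stay inside the triangle with base $J\times\{T\}$ whose apex is the initial point of that branch, so there are no crossings or mergings. These measures satisfy \eqref{straight}, which also gives the boundary condition at time $T$.

In a dyadic tree, $s_J=|J|^{3/2}/4$ and $w_J=|J|^3/4$, so $J$ contributes $|J|^{3/2}/2$ to \eqref{treeenergy}. Summing the geometric series, we find that the dyadic tree from $X$ to $I$ has energy
\begin{equation}\label{dyadicenergy}
T+c|I|^{3/2}+\frac{|I|}T|X-\BX_I|^2.
\end{equation}
In $\mu^\Phi$, the $N-1$ splittings which produce $I_1,\dots,I_N$ have $s_J=T$, and their weights $w_J$ add up to $\frac13(1-\sum_i\phi_i^3)$. Hence
\begin{equation}\label{Phienergy}
\E(\mu^\Phi)=\frac1{12T}+\sum_{i=1}^Nf(\phi_i),\qquad\text{where}\quad f(\phi):=T+c\phi^{3/2}-\frac{\phi^3}{12T}.
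\end{equation}

\section{Irrigation of the Lebesgue measure by a Dirac mass in arbitrary time}\label{sec:irrig}
Fix $T>0$ and let $\ell:=(4T)^{2/3}$ be the largest possible mass of a dyadic tree. For $M>0$ we define
\begin{equation}\label{F}
F(M):=\min\left\{\sum_{i=1}^Nf(\phi_i)\ :\ N\ge1,\ 0<\phi_i\le\ell,\ \sum_{i=1}^N\phi_i=M\right\}.
\end{equation}
The minimum is attained. Indeed, $f\ge T$ on $[0,\ell]$, so $N$ stays bounded along a minimizing sequence, and entries which vanish in the limit may be dropped. Concatenating competitors shows that $F$ is subadditive. A direct computation gives
\begin{equation}\label{halving}
2f(M/2)-f(M)=T\left(1-\frac{M^{3/2}}{4T}\right)^2.
\end{equation}
In particular an entry equal to $\ell$ may be replaced by two entries $\ell/2$ at no cost. We call $\Phi$ \emph{reduced} if $\phi_i<\ell$ for every $i$. In that case exactly $N$ segments of $\mu^\Phi$ leave the origin, with masses $\phi_1,\dots,\phi_N$ from left to right. Different reduced vectors thus give different measures.

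The main results of this section are the next two propositions.

\begin{proposition}\label{reduction}
We have $E(T)=\frac1{12T}+F(1)$. The minimizers of \eqref{ET} are exactly the measures $\mu^\Phi$, where $\Phi$ is a reduced minimizer for $F(1)$.
\end{proposition}

\begin{proposition}\label{finite}
The numbers $T_N$ are real and decrease strictly to $0$. The reduced minimizers for $F(1)$ are exactly the vectors listed in Theorem \ref{main}. In case (iii), $\frac1{12T}+F(1)$ equals the right-hand side of \eqref{energywindow}.
\end{proposition}

Let us first deduce the statements of the introduction.

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{cormain}]
The theorem follows from the two propositions, \eqref{energyN} being a special case of \eqref{Phienergy}.

If $T\le1/4$ then $\ell\le1$, so a reduced vector has at least two entries and $\mu^\Phi$ branches at time zero. On $(T_2,T_s)$ we have $6cT>1$, and \eqref{energywindow} gives
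\[
E''(T)=\frac{1-(6cT)^4}{8T^3}<0.
\]
Finally, the coefficients of $z\mapsto N^3Q_N(N^{-3/2}z)$ converge to those of $z^2-\frac c2z+\frac16$, whose larger root is $\tau$. Thus $N^{3/2}T_N\to\tau$. It follows that the optimal $N$ satisfies $N^{3/2}T\to\tau$ as $T\to0$, and we conclude by \eqref{energyN}.
\end{proof}

The proof of Proposition \ref{reduction} rests on the following inequality.

\begin{lemma}\label{calib}
Let $p\in(0,1)$, $q:=1-p$ and $\rho:=2\sqrt{pq}\in(0,1]$. Then
\[
\Delta(p):=\sqrt{pq}-c\left(1-p^{3/2}-q^{3/2}\right)\ge\frac{\sqrt2}4\rho(1-\rho).
\]
In particular $\Delta(p)\ge0$, with equality if and only if $p=1/2$.
\end{lemma}

\begin{proof}
Let $\sigma:=\sqrt p+\sqrt q\in(1,\sqrt2]$, so that
\begin{equation}\label{sigma}
\rho=\sigma^2-1,\qquad p^{3/2}+q^{3/2}=\frac{\sigma(3-\sigma^2)}2.
\end{equation}
Then
\[
2\Delta(p)=(\sigma-1)\big(\sigma+1-c(\sigma-1)(\sigma+2)\big)=(\sigma-1)(\sqrt2-\sigma)\left(c\sigma+1+\frac3{\sqrt2}\right).
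\]
This vanishes for $p=1/2$. Since $1+3/\sqrt2\ge\sqrt2\,c$, we also get
\[
2\Delta(p)\ge c(\sigma-1)(2-\sigma^2)=\frac c{\sigma+1}\rho(1-\rho)\ge\frac{\rho(1-\rho)}{\sqrt2}.\qedhere
\]
\end{proof}

The next lemma measures the gain obtained by recombining two trees when $w$ is small.

\begin{lemma}\label{recombine}
Let $\phi,\psi\in(0,\ell]$ be such that $w:=w(\phi,\psi)<4T^2$. Then
\begin{equation}\label{eqrecombine}
F(\phi+\psi)\le f(\phi)+f(\psi)-\frac{(2T-\sqrt w)^2}{4T},
\end{equation}
and the inequality is strict if $\phi\neq\psi$.
\end{lemma}

\begin{proof}
Assume that $\phi\le\psi$. Let $M:=\phi+\psi$ and $p:=\phi/M$, and let $q$ and $\rho$ be as in Lemma \ref{calib}. Expanding the square, we see that the right-hand side of \eqref{eqrecombine} equals
\[
T+c(\phi^{3/2}+\psi^{3/2})+\sqrt w-\frac{M^3}{12T}=f(M)+M^{3/2}\Delta(p).
\]
If $M\le\ell$ then $F(M)\le f(M)$, and we conclude by Lemma \ref{calib}.

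Suppose now that $M>\ell$, that is $y:=M^{3/2}/(4T)>1$. Since $M/2\le\ell$, identity \eqref{halving} gives $F(M)\le f(M)+T(y-1)^2$. As $M^{3/2}=4Ty$, by Lemma \ref{calib} it is enough to prove that
\begin{equation}\label{toprove}
\frac{(y-1)^2}y<\sqrt2\,\rho(1-\rho).
\end{equation}
The hypotheses $w<4T^2$ and $\psi\le\ell$ read $y<1/\rho$ and $y\le q^{-3/2}$. In particular $\rho<1$.

If $\rho\ge3/5$, we use that $(y-1)^2/y$ is increasing for $y\ge1$ to get
\[
\frac{(y-1)^2}y<\frac{(1-\rho)^2}\rho\le\frac23(1-\rho)<\sqrt2\,\rho(1-\rho).
\]
If $\rho<3/5$, then $p<1/10$ and $y-1\le q^{-2}-1=p(1+q)q^{-2}<3p$. Hence
\[
\frac{(y-1)^2}y<9p^2<p\le\frac\rho2<\sqrt2\,\rho(1-\rho).
\]
This proves \eqref{toprove}.
\end{proof}

Our candidate for the least value of the sum in \eqref{treeenergy}, for a tree of mass $M$, is
\[
V(M):=F(M)-T+\frac{M^3}{12T}.
\]
Since $F\le f$ on $(0,\ell]$,
\begin{equation}\label{Vsmall}
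V(M)\le cM^{3/2}\qquad\text{for }M\le\ell.
\end{equation}

\begin{lemma}\label{bellman}
For all $\phi,\psi>0$ and $s\in(0,T]$,
\begin{equation}\label{eqbellman}
V(\phi+\psi)\le V(\phi)+V(\psi)+s+\frac{w(\phi,\psi)}{4s}.
\end{equation}
If equality holds and $s<T$, then $\phi=\psi$ and $s=\frac14(\phi+\psi)^{3/2}$.
\end{lemma}

\begin{proof}
Let $w:=w(\phi,\psi)$. The difference between the right-hand side and the left-hand side of \eqref{eqbellman} is $A+B$, where
\[
A:=F(\phi)+F(\psi)-F(\phi+\psi)\ge0,\qquad B:=s+\frac w{4s}-T-\frac w{4T}.
\]
If $w\ge4T^2$, the function $s\mapsto s+w/(4s)$ is strictly decreasing on $(0,T]$. Then $B\ge0$, with equality only for $s=T$, and we are done.

If $w<4T^2$, then
\[
B\ge\sqrt w-T-\frac w{4T}=-\frac{(2T-\sqrt w)^2}{4T},
\]
with equality only for $s=\sqrt w/2$. Let $(\phi_i)$ and $(\psi_j)$ be minimizers for $F(\phi)$ and $F(\psi)$, and let $w_1:=w(\phi_1,\psi_1)\le w$. By subadditivity and Lemma \ref{recombine},
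\begin{align*}
F(\phi+\psi)&\le F(\phi_1+\psi_1)+\sum_{i\ge2}f(\phi_i)+\sum_{j\ge2}f(\psi_j)\\
&\le F(\phi)+F(\psi)-\frac{(2T-\sqrt{w_1})^2}{4T}.
\end{align*}
Therefore
\[
A\ge\frac{(2T-\sqrt{w_1})^2}{4T}\ge\frac{(2T-\sqrt w)^2}{4T}\ge-B.
\]
If $A+B=0$, all these inequalities are equalities. The first one forces $\phi_1=\psi_1$. The second one forces $w_1=w$, that is $\phi_1=\phi$ and $\psi_1=\psi$. The last one forces $s=\sqrt w/2$, which then equals $\frac14(\phi+\psi)^{3/2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{reduction}]
By \eqref{Phienergy}, $E(T)\le\frac1{12T}+F(1)=T+V(1)$. Let $\mu$ be a minimizer of \eqref{ET}. It is a tree, and for $J\in\calJ$ Lemma \ref{bellman} gives
\[
D_J:=V(|J'|)+V(|J''|)+s_J+\frac{w_J}{4s_J}-V(|J|)\ge0.
\]
Summing over $\calJ_t$, we obtain
\[
V(1)+\sum_{J\in\calJ_t}D_J=\sum_{J\in\calJ_t}\left(s_J+\frac{w_J}{4s_J}\right)+\sum_{K\in\calP_t}V(|K|).
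\]
As $t\to T$, the mesh of $\calP_t$ tends to zero, so by \eqref{Vsmall} the upper limit of the last sum is at most zero. Together with Lemma \ref{haar}, this yields
\[
T+V(1)+\sum_{J\in\calJ}D_J\le T+\sum_{J\in\calJ}\left(s_J+\frac{w_J}{4s_J}\right)\le\E(\mu)\le T+V(1).
\]
Hence $E(T)=T+V(1)$, every $D_J$ vanishes, and \eqref{straight} holds.

Let $I_1,\dots,I_N$ be the intervals irrigated by the segments which leave the origin. Every $J\in\calJ$ contained in some $I_i$ has $s_J<T$. By the equality case of Lemma \ref{bellman}, such a $J$ is split into halves and $s_J=|J|^{3/2}/4$. In particular $|I_i|<\ell$. In view of \eqref{straight}, $\mu=\mu^\Phi$ with $\Phi=(|I_1|,\dots,|I_N|)$ reduced. By \eqref{Phienergy}, a measure $\mu^\Phi$ is a minimizer if and only if $\Phi$ is optimal for $F(1)$. This concludes the proof.
\end{proof}

We turn to the finite dimensional problem. We have
\[
f'(\phi)=\frac{3c}2\phi^{1/2}-\frac{\phi^2}{4T},\qquad f''(\phi)=\frac{6cT-4\phi^{3/2}}{8T\phi^{1/2}}.
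\]
Thus $f''$ is positive before the point
\[
\phi_c:=\left(\frac{3cT}2\right)^{2/3}<\ell
\]
and negative after it. The constraints in \eqref{F} are not saturated by a reduced minimizer, so it satisfies the usual first and second order optimality conditions.

\begin{lemma}\label{Nge3}
Let $\Phi$ be a reduced minimizer for $F(1)$ with $N$ entries. Then
\begin{equation}\label{pairs}
\phi_i+\phi_j\ge\ell\qquad\text{for }i\neq j.
\end{equation}
If $N\ge3$, then $\Phi=\Phi_N$, $1/N\le\phi_c$ and $T\le T_2$.
\end{lemma}

\begin{proof}
If $\phi_i+\phi_j<\ell$, then $w(\phi_i,\phi_j)<\ell^3/4=4T^2$. Lemma \ref{recombine} then gives $F(\phi_i+\phi_j)<f(\phi_i)+f(\phi_j)$, which contradicts minimality. This proves \eqref{pairs}.

Let $N\ge3$. Transferring mass between two entries shows that
\[
f'(\phi_i)=f'(\phi_j)\qquad\text{and}\qquad f''(\phi_i)+f''(\phi_j)\ge0\qquad\text{for }i\ne j.
\]
The function $f'$ is strictly increasing before $\phi_c$ and strictly decreasing after it, and at most one entry exceeds $\phi_c$. So if the entries are not all equal, $N-1$ of them have a common value $\alpha^2<\phi_c$, and the remaining one is $\beta^2>\phi_c$, with $0<\alpha<\beta$. The equation $f'(\alpha^2)=f'(\beta^2)$ reads $6cT=(\alpha+\beta)(\alpha^2+\beta^2)$. Inserting this in $f''$ gives
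\[
f''(\alpha^2)=\frac{(\beta-\alpha)(3\alpha^2+2\alpha\beta+\beta^2)}{8T\alpha},\qquad
f''(\beta^2)=-\frac{(\beta-\alpha)(\alpha^2+2\alpha\beta+3\beta^2)}{8T\beta}.
\]
By \eqref{pairs}, $\beta^2<\ell\le2\alpha^2$, and thus
\[
f''(\alpha^2)<\frac\beta\alpha|f''(\beta^2)|<2|f''(\beta^2)|.
\]
On the other hand, the variation $(\alpha^2-\eps,\alpha^2-\eps,\beta^2+2\eps)$ of three entries gives $2f''(\alpha^2)+4f''(\beta^2)\ge0$. This is a contradiction.

Hence $\Phi=\Phi_N$. The second order condition gives $1/N\le\phi_c$. Finally \eqref{pairs} gives $\ell\le2/N\le2/3$, and $\ell\le2/3$ is equivalent to $T\le T_2$.
\end{proof}

\begin{lemma}\label{Neq2}
Let $\Phi$ be a reduced minimizer for $F(1)$ with two entries $p\le1-p$. Then $T>T_2$ and
\begin{equation}\label{sigmaopt}
\sqrt p+\sqrt{1-p}=\min(6cT,\sqrt2).
\end{equation}
\end{lemma}

\begin{proof}
The map $p\mapsto\sigma=\sqrt p+\sqrt{1-p}$ is an increasing bijection from $(0,1/2]$ to $(1,\sqrt2]$. By \eqref{sigma},
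\begin{equation}\label{gsigma}
\frac1{12T}+f(p)+f(1-p)=2T+\frac{c\,\sigma(3-\sigma^2)}2+\frac{(\sigma^2-1)^2}{16T}=:g(\sigma),
\end{equation}
and
\[
g'(\sigma)=\frac{(\sigma^2-1)(\sigma-6cT)}{4T}.
\]
Since $\Phi$ is reduced, $\sigma$ is a local minimizer of $g$ on $(1,\sqrt2]$. This forces \eqref{sigmaopt}. Notice now that
\begin{equation}\label{endpoints}
6cT_s=\sqrt2,\qquad 6cT_2=\sqrt{1/3}+\sqrt{2/3}.
\end{equation}
If we had $T\le T_2$, then \eqref{sigmaopt} would give $p\le1/3$, hence $1-p\ge2/3\ge\ell$, and $\Phi$ would not be reduced.
\end{proof}

\begin{proof}[Proof of Proposition \ref{finite}]
Reduced minimizers exist by \eqref{halving}. Let $N$ be the number of entries of one of them.

\emph{Step 1 (The case $T>T_2$).} If $T>1/4$ then $\ell>1$, and \eqref{pairs} forces $N=1$. If $T_2<T\le1/4$, then $N\neq1$ because $\ell\le1$, and $N\le2$ by Lemma \ref{Nge3}. The masses are thus given by \eqref{sigmaopt}, in either order. By \eqref{endpoints} they are equal if $T\ge T_s$, while $p\in(1/3,1/2)$ if $T<T_s$. In the latter case, evaluating \eqref{gsigma} at $\sigma=6cT$ gives \eqref{energywindow}.

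\emph{Step 2 (The thresholds).} For real $n>0$ set
\[
G_n(T):=nf(1/n)=nT+\frac c{\sqrt n}-\frac1{12Tn^2},\qquad\theta_n:=\frac2{3c}n^{-3/2}.
\]
The condition $1/n\le\phi_c$ is equivalent to $T\ge\theta_n$, and
\begin{equation}\label{GQ}
T\,(G_{k+1}(T)-G_k(T))=Q_k(T).
\end{equation}
Let $k\ge3$ be an integer. Lemma \ref{lemappendix} states that $Q_k(\theta_k)<0$. Hence $Q_k$ has two real roots, $T_k>\theta_k$, and
\begin{equation}\label{sign}
\text{for $T\ge\theta_k$, the difference $G_{k+1}(T)-G_k(T)$ has the sign of $T-T_k$.}
\end{equation}
Since $\partial_n^2G_n=n^{-3}f''(1/n)$, the function $n\mapsto G_n(T_k)$ is strictly convex on $[k,\infty)$. It takes the same value at $k$ and $k+1$, so $G_{k+2}(T_k)>G_{k+1}(T_k)$. As $T_k>\theta_{k+1}$, \eqref{sign} gives $T_k>T_{k+1}$. Both roots of $Q_k$ are positive, so $T_k$ is smaller than their sum $c(k^{-1/2}-(k+1)^{-1/2})$. This shows that $T_k\to0$ and that $T_3<0.133<T_2$.

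\emph{Step 3 (The case $T\le T_2$).} Here $N\ge3$, because $\ell<1$ and by Lemma \ref{Neq2}. By Lemma \ref{Nge3}, every reduced minimizer is of the form $\Phi_k$ with $k$ in
\[
\calN:=\{k\ge3:\ \theta_k\le T\}.
\]
Conversely, for $k\in\calN$ the vector $\Phi_k$ is a reduced competitor, since $1/k\le\phi_c<\ell$. It remains to minimize $G_k(T)$ over $\calN$. This set is a half-line of integers which contains every $k\ge3$ with $T_k\le T$. By \eqref{sign}, on $\calN$ we have $G_{k+1}<G_k$ if $T_k>T$, $G_{k+1}=G_k$ if $T_k=T$, and $G_{k+1}>G_k$ if $T_k<T$. The minimum is therefore attained at the smallest $k\ge3$ with $T_k\le T$. It is attained at $k+1$ as well if $T_k=T$, and nowhere else. These are cases (iv) and (v).
\end{proof}

\section{Applications and open problems}\label{sec:appli}
We now consider the problem
\begin{equation}\label{symproblem}
\min\{\E(\mu)\ :\ \mu_{-T}=\mu_T=dx\restr[-1/2,1/2]\}.
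\end{equation}
For $T\ge1/4$, its minimizers which are even in $t$ were studied in \cite[Th.~4.1]{Gol}. Let $S_0:=+\infty$ and, for $N\ge1$,
\[
S_N:=c\left(\frac1{\sqrt N}-\frac1{\sqrt{N+1}}\right).
\]
This sequence decreases strictly to $0$, and $S_1=1/2$. Moreover
\[
N^{3/2}S_N=\frac{cN}{(N+1)\big(1+\sqrt{N/(N+1)}\big)}\ge\frac c4>\frac14.
\]
For $T\ge S_N$ we may thus define a measure $\nu^N$ as follows. Cut $[-1/2,1/2]$ into $N$ equal intervals $I_i$. On $(0,T)$, let $\nu^N$ be the sum of the dyadic trees from $\BX_{I_i}$ to $I_i$, and extend it evenly to $(-T,T)$.

\begin{theorem}\label{lebleb}
If $S_N<T<S_{N-1}$, then $\nu^N$ is the unique minimizer of \eqref{symproblem}. If $T=S_N$, there are exactly two minimizers, $\nu^N$ and $\nu^{N+1}$. In both cases the minimal energy is $2(NT+cN^{-1/2})$. As $T\to0$, it is equivalent to $3(1+\sqrt2)^{2/3}T^{1/3}$.
\end{theorem}

The proof only requires the following lower bound, which holds with no restriction on $T$.

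\begin{lemma}\label{onetree}
The energy of a tree with root $X$ irrigating $I$ is at least \eqref{dyadicenergy}. Equality holds if and only if $|I|^{3/2}\le4T$ and the tree is the dyadic one.
\end{lemma}

\begin{proof}
By Lemma \ref{calib}, for every $J\in\calJ$,
\[
s_J+\frac{w_J}{4s_J}\ge\sqrt{w_J}\ge c\left(|J|^{3/2}-|J'|^{3/2}-|J''|^{3/2}\right).
\]
Both inequalities are equalities if and only if $|J'|=|J''|$ and $s_J=|J|^{3/2}/4$. Since the mesh of $\calP_t$ tends to zero, the right-hand sides add up to $c|I|^{3/2}$. We conclude by Lemma \ref{haar}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lebleb}]
Let $e_k:=kT+ck^{-1/2}$. Since $e_{k+1}-e_k=T-S_k$, the integers $k\ge1$ which minimize $e_k$ are those with $S_k\le T\le S_{k-1}$. For such $k$ the measure $\nu^k$ is defined, and $\E(\nu^k)=2e_k$ by \eqref{dyadicenergy}.

Let $\mu$ be a minimizer which is even in $t$. Suppose that two of its segments merge at $(x,t)$ with $t>0$. Following them backwards to time $0$ and reflecting, we get two different paths from $(x,-t)$ to $(x,t)$, which contradicts Proposition \ref{structure}(ii). Hence $\mu$ is a forest on $(0,T)$. Say that it consists of $k$ trees, with roots $X_i$, irrigating intervals $I_i$. By Lemma \ref{onetree} and the strict convexity of $\phi\mapsto\phi^{3/2}$,
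\[
\frac12\E(\mu)\ge\sum_{i=1}^k\left(T+c|I_i|^{3/2}+\frac{|I_i|}T|X_i-\BX_{I_i}|^2\right)\ge e_k,
\]
with equality throughout only if $\mu=\nu^k$. Comparing with the competitors above, we conclude that $k$ minimizes $e_k$ and that $\mu=\nu^k$.

Now let $\mu$ be any minimizer, and let $\mu^+$ and $\mu^-$ be the even extensions of its restrictions to $(0,T)$ and $(-T,0)$. They are competitors for \eqref{symproblem} and $\E(\mu^+)+\E(\mu^-)=2\E(\mu)$, so both are minimizers. Thus $\mu^\pm=\nu^{k_\pm}$, where $k_\pm$ minimize $e_k$. Both $k_+$ and $k_-$ equal the number of atoms of $\mu_0$, and therefore $\mu=\nu^{k_+}$. Conversely, all the $\nu^k$ with $e_k$ minimal have the same energy, so they are all minimizers. Finally, as $T\to0$ the optimal $k$ is equivalent to $(c/(2T))^{2/3}$, which gives the asymptotic formula.
\end{proof}

\begin{remark}
In the arXiv version of \cite[Th.~4.1]{Gol}, the transition from two trees to one is placed at $T=1/(8\sqrt2-8)$. This is the value for which the minimizer of $e_k$ over real $k$ equals $2$. The comparison of $e_1$ with $e_2$ shows that the transition takes place at $S_1=1/2$.
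\end{remark}

Theorems \ref{main} and \ref{lebleb} are the two extreme cases of the problem in which $\mu_-$ and $\mu_+$ are uniform probability measures on intervals of arbitrary lengths. We expect the minimizers of this problem to be made of dyadic trees as well, but we do not prove it. The difficulty is that neither a point source nor a reflection is then available to rule out a merging which follows a splitting.

\appendix
\section{}\label{appendix}
We check here the inequality used in Step 2 of the proof of Proposition \ref{finite}.

\begin{lemma}\label{lemappendix}
For every integer $k\ge3$, $Q_k(\theta_k)<0$.
\end{lemma}

\begin{proof}
Take $T=\theta_k$, so that $\phi_c=1/k$. For $r\in(0,1]$, let
\[
\Psi(r):=\frac{f(r\phi_c)-rf(\phi_c)}T=1-r+c^2\left(\frac32r^{3/2}-\frac3{16}r^3-\frac{21}{16}r\right).
\]
Then $G_{k+1}-G_k=(k+1)T\,\Psi\big(\frac k{k+1}\big)$. By \eqref{GQ}, it is enough to show that $\Psi<0$ on $[3/4,1)$. Since $f$ is convex on $(0,\phi_c]$, $\Psi$ is convex, and $\Psi(1)=0$. It thus suffices to check that $\Psi(3/4)<0$. We have
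\[
1024\,\Psi(3/4)=256-c^2\left(1089-576\sqrt3\right).
\]
Since $576\sqrt3<998$ and $c^2=\frac32+\sqrt2>2.9$, this is smaller than $256-2.9\times91<0$.
\end{proof}

\end{document}
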